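\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\P{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\II{{\mathcal I}}
\def\JJ{{\mathcal J}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\MM{{\mathcal M}}
\def\KK{{\mathcal K}}
\def\PP{{\mathcal P}}
\def\TT{{\mathcal T}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\bH{{\mathbf H}}
\def\l{{\underline{l}}}
\def\eps{{\epsilon}}
\def\la{{\langle}}
\def\ra{{\rangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Curves of small degree and syzygies of abelian varieties}
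\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Caucci, a polarized abelian variety satisfies the property
$(N_p)$ if its basepoint-freeness threshold is less than $1/(p+2)$. We show
that a threshold of order $p^{-12/13}$ is enough, provided that all curves
have degree a little larger than $p$. The condition on curves is
asymptotically optimal. In a slightly smaller range we obtain the exact
condition on elliptic curves. The bounds are explicit, and they hold for
every polarization and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\l)$ be a polarized abelian variety of dimension $g\ge2$ over an
algebraically closed field $\K$ of any characteristic, and let $L$ be a line
bundle in the class $\l$. The \emph{basepoint-freeness threshold} $\eps_1(\l)$
of Jiang and Pareschi (\cite{JP}) is a real number in $(0,1]$. It is
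characterized by the equivalence, for $x\in\Q$,
\[
\eps_1(\l)<x\quad\Longleftrightarrow\quad \II_0\la x\l\ra\ \text{is}\ IT(0),
\]
where $\II_0$ is the ideal of the origin (\cite{Ca} Lemma 3.3). One says that
$L$ satisfies the property $(N_p)$ if it is projectively normal and the
minimal resolution of its homogeneous ideal starts with quadrics and is linear
for $p$ steps. The property holds for $\l$ if it holds for every such $L$.
The main theorem of Caucci's paper \cite{Ca} is the implication
\begin{equation}\label{caucci}
\eps_1(\l)<\frac1{p+2}\quad\Longrightarrow\quad \l\ \text{satisfies}\ (N_p).
\end{equation}
It contains Pareschi's theorem on powers of ample line bundles (\cite{Pa}) and
the criterion of Lazarsfeld--Pareschi--Popa (\cite{LPP}).

Elliptic curves show that (\ref{caucci}) is sharp. We prove that curves of
small degree are the only reason why the threshold has to decay like $1/p$.
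Let $d(\l)$ be the least degree $L\cdot C$ of a curve $C\subset A$.

\begin{theorem}\label{main1}
Let $p$ be a non-negative integer such that
\[
\frac{p+2}{d(\l)}+400\,g^2\,(p+2)^{12/13}\,\eps_1(\l)\le1 .
\]
Then $\l$ satisfies the property $(N_p)$.
\end{theorem}

The coefficient of the first term is optimal, because a curve of degree at
most $p+2$ always obstructs $(N_p)$ (Lemma \ref{obstruction}). So the theorem
locates the first non-linear syzygy.

\begin{corollary}\label{index}
Let $p_0$ be the least integer such that $L$ does not satisfy $(N_{p_0})$. Then
\[
1-400\,g^2\,d(\l)^{12/13}\,\eps_1(\l)\ <\ \frac{p_0+2}{d(\l)}\ \le\ 1 .
\]
\end{corollary}

\begin{proof}
Lemma \ref{obstruction} gives $p_0+2\le d(\l)$, and the inequality of Theorem
\ref{main1} must fail for $p_0$.
\end{proof}

\noindent Thus $p_0\sim d(\l)$ along any sequence of $g$-dimensional polarized
abelian varieties with $d(\l)=o(\eps_1(\l)^{-13/12})$. The varieties may vary
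and the polarizations may be primitive.

Elliptic curves can be treated with no error term. Let $d'(\l)$ be the least
degree of an integral curve in $A$ which is not an elliptic curve.

\begin{theorem}\label{main2}
Let $p$ be a non-negative integer such that
\[
\frac{p+2}{d'(\l)}+100\,g\,(p+2)^{25/26}\,\eps_1(\l)\le1 .
\]
Then $\l$ satisfies the property $(N_p)$ if and only if $A$ contains no
elliptic curve of degree at most $p+2$.
\end{theorem}

\begin{corollary}\label{constant}
Let $g_0$ be the least dimension of an abelian subvariety of $A$ of dimension
at least $2$. The equivalence of Theorem \ref{main2} holds if
\[
\eps_1(\l)\le\frac{g_0}{p+2+100\,g_0\,g\,(p+2)^{25/26}} .
\]
\end{corollary}

\begin{proof}
An integral curve $C$ generating an $n$-dimensional abelian subvariety $B$
satisfies $L\cdot C\ge n\,\chi(L|_B)^{1/n}$ (\cite{De}), and
$\chi(L|_B)^{1/n}\ge1/\eps_1(\l)$ (\cite{It2}). Hence
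$d'(\l)\ge g_0/\eps_1(\l)$.
\end{proof}

\noindent The numerator $g_0$ cannot be increased: on a simple Jacobian the
polarization $n\theta$ has threshold $1/n$, and the Abel--Jacobi curve has
degree $gn$.

The closest earlier result is due to Ito (\cite{It3} Theorem 1.5). He showed
that for $p\ge1$ the hypothesis of (\ref{caucci}) can be weakened to the
$M$-regularity of $\II_0\la\frac1{p+2}\l\ra$, which still forces
$\eps_1(\l)\le\frac1{p+2}$. On complex abelian surfaces, the equivalence in
Theorem \ref{main2} was proved by K\"uronya and Lozovanu when
$L^2\ge5(p+2)^2$ (\cite{KL}), and by Ito when $L^2>4(p+2)^2$ (\cite{It1}). The
numerical criteria of Ito for threefolds (\cite{It2}) and of Jiang in any
dimension (\cite{Ji}) are obtained by checking the hypothesis of
(\ref{caucci}).

Our results fall short of the statement that we expect. This is that, for a
suitable $c_g>0$ and $\eps_1(\l)\le c_g(p+2)^{-1/2}$, the property $(N_p)$ is
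equivalent to $(p+1)$-very ampleness. We do not reach the exponent $1/2$, nor
the exact bound for curves of higher genus. Moreover, the theorems go beyond
(\ref{caucci}) only when $p$ exceeds a large polynomial in $g$. No exponent
below $1/2$ is possible in Theorem \ref{main1}. Indeed, a very general complex
abelian surface of type $(1,n^2)$ has $\eps_1(\l)=1/n$ (\cite{Ro}) and
$d(\l)=2n^2$, and by duality it fails $(N_{n^2-3})$.

The proof of (\ref{caucci}) uses an amount $\eps_1(\l)$ of positivity for each
factor of a tensor power of the kernel bundle $M_L$. We work with exterior
powers and remove $s$ factors at a time, using roughly the amount needed to
separate $s$ points. The relation between syzygies and separation of finite
schemes is familiar from the work of Ein--Lazarsfeld, Rathmann,
Ein--Lazarsfeld--Yang and Agostini (\cite{EL}, \cite{Ra}, \cite{ELY},
\cite{Ag}). We need an effective form of it for fractional polarizations. We
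obtain this in positive characteristic, by an argument in the spirit of
Arapura's Frobenius amplitude (\cite{Ar}).

The plan of the paper is the following. In \S2 we collect the facts on generic
vanishing that we use. In \S3 we show that a finite scheme which is not
separated produces a curve of small degree. In \S4 we reduce the vanishing of
syzygies to an interpolation problem, which we solve in \S5. The theorems are
proved in \S6.

\vskip0.3truecm\noindent\textbf{Notation.}
We put $V=H^0(A,L)$ and $M_L=\ker(V\otimes\OO_A\to L)$. A line bundle and its
numerical class are denoted by the same letter, and pullbacks are often left
implicit. We write $D\le D'$ if $D'-D$ is nef. Tensor products and pullbacks
of complexes are derived. In positive characteristic, $q$ denotes a power of
the characteristic, and $\EE^{(q)}$ is the pullback of $\EE$ under the
corresponding absolute Frobenius. We use Fujita's vanishing theorem
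(\cite{Fu}): if $\cA$ is ample on a projective variety, there is $n_0$ such
that no line bundle $N\ge n_0\cA$ has higher cohomology.

\section{Generic vanishing of $\Q$-twisted complexes}

A bounded coherent complex $\EE$ on an abelian variety $B$ will be called
\emph{positive} if $H^i(\EE\otimes P)=0$ for all $i>0$ and
$P\in\mathrm{Pic}^0B$. For a sheaf this is the condition $IT(0)$. By base
change, it means that the Fourier--Mukai transform of $\EE$ lies in degrees
$\le0$. By \cite{M} (3.4), $\EE$ is positive if and only if its pullback under
an isogeny is. So the notion extends as usual to twists $\EE\la D\ra$ with
$D\in\mathrm{NS}(B)_\Q$. We call $\EE\la D\ra$ \emph{semipositive} if
$\EE\la D+D'\ra$ is positive for every ample $\Q$-class $D'$. Both notions are
stable under extensions.

\begin{lemma}\label{calculus}
(1) Tensor products of positive complexes are positive. In particular,
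positive implies semipositive.\\
(2) Semipositivity is preserved by tensor products, and by pullback under
morphisms of abelian varieties.\\
(3) If $f$ is a morphism of abelian varieties and $\EE\la f^*D\ra$ is
positive, then so is $(Rf_*\EE)\la D\ra$.\\
(4) If $G$ is a vector bundle and $G\la D\ra$ is semipositive, then so is
$(\Lambda^nG)\la nD\ra$.\\
(5) In positive characteristic, $\EE\la D\ra$ is positive if and only if
$\EE^{(q)}\la qD\ra$ is.
\end{lemma}

\begin{proof}
(1) The transform of a tensor product is the convolution of the transforms,
shifted by $\dim B$ (\cite{M} (3.7)). The addition map has fibres of dimension
$\dim B$.

(2) The first assertion follows from (1). For the second, after perturbing the
twists and applying an isogeny, it is enough to treat $f^*\EE\otimes N$ with
$\EE$ positive and $N$ an ample line bundle. Its cohomology is that of
$\EE\otimes Rf_*N$, and $Rf_*N$ is positive.

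(3) This is clear if $D$ is integral. In general, make a base change by an
isogeny of the target. The source becomes a proper group scheme. Its structure
sheaf is filtered by those of translates of an abelian variety isogenous to
the original source, so the integral case applies.

(4) Fix a very ample $\OO(1)$ and an ample $\Q$-class $D'$. For $k$ divisible
enough, the pullback $G_k$ of $G\la D+D'\ra$ under multiplication by $k$ is a
positive bundle, hence $(\dim B)$-regular. It therefore has a left resolution
whose first $\dim B+1$ terms are sums of bundles $\OO(-c_i)$, with $c_i\le c$
for some $c$ independent of $k$ (\cite{Ar} Corollary 3.2). Applying
$\Lambda^n$ to the associated simplicial resolution shows that
$(\Lambda^nG_k)(nc+1)$ is positive. Now let $k\to\infty$ and $D'\to0$.

(5) Up to an automorphism of $\K$, the absolute Frobenius is an isogeny.
\end{proof}

\subsection{The setting of \S\S3--5}\label{setting}
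Until the end of \S5, $\K$ has positive characteristic, and $m\ge25$ is an
integer prime to the characteristic. We put $h=\l/m$ and assume that
\[
\II_0\la h/3\ra\ \text{is positive.}
\]
In particular $L$ is basepoint-free. Let $\mu:X\to A$ be multiplication by
$m$, with kernel $\Gamma$ of order $r$. Choose a line bundle $H$ on $X$ with
$H^m\cong\mu^*L$. Its class is $\mu^*h=m\l$, so $H$ is very ample and is
isomorphic to its translates by $\Gamma$. Put $R_b=H^0(X,H^b)$.

For a morphism $y$ from an abelian variety to $A$, write $|y|^2=y^*h$. This is
a quadratic form with nef values. Hence, for rational $\alpha>0$,
\begin{equation}\label{cs}
|y-y'|^2\le(1+\alpha)|y|^2+(1+\alpha^{-1})|y'|^2 .
\end{equation}
On $X\times X^j$ we use coordinates $x_0,\dots,x_j$ and put $y_i=\mu(x_i)$. We
write $H_i=x_i^*H$, whose class is $|y_i|^2$, and
$\bH=H_1\otimes\cdots\otimes H_j$. Other bundles on $X$ are pulled back by
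$x_0$. Let $\II_{ik}$ be the ideal of $\{y_i=y_k\}$, which is the disjoint
union of the loci $\{x_i=x_k+\gamma\}$ for $\gamma\in\Gamma$. By Lemma
\ref{calculus} and (\ref{cs}),
\begin{equation}\label{diag}
\II_{ik}\la\tfrac13|y_i-y_k|^2\ra\quad\text{and}\quad
\II_{ik}\la\tfrac23(H_i+H_k)\ra\quad\text{are semipositive.}
\end{equation}

\begin{lemma}\label{mult}
Let $\EE,\FF$ be complexes on $X\times X^j$ whose twists by
$-\frac13(H_0+\bH)$ are semipositive. Then
$H^0(\EE)\otimes H^0(\FF)\to H^0(\EE\otimes\FF)$ is surjective.
\end{lemma}

\begin{proof}
The class $H_0+\bH$ is $m$ times a polarization, so its threshold is at most
$1/m$. Since $2/m<1/3$, the inequality (\ref{cs}) for this class shows that
the tensor product of $\EE\boxtimes\FF$ with the ideal of the diagonal is
positive. The K\"unneth formula concludes.
\end{proof}

\section{Finite subschemes and curves of small degree}

For a closed subscheme $Z\subset A$, put $\widetilde Z=\mu^{-1}(Z)$ and
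\[
\rho_Z(b)=\frac1r\,\mathrm{rank}\bigl(R_b\to H^0(\widetilde Z,H^b)\bigr).
\]

\begin{lemma}\label{jets}
Let $\EE$ be a sheaf on $A$ with $\EE\la ch\ra$ semipositive. Let $\TT$ be a
quotient of $\EE$ annihilated by a product $\II_{z_1}\cdots\II_{z_j}$ of
maximal ideals. If $b>c+j/3$, then
$H^0(\mu^*\EE\otimes H^b)\to H^0(\mu^*\TT\otimes H^b)$ is surjective.
\end{lemma}

\begin{proof}
The derived tensor product
$\EE'=\EE\otimes\II_{z_1}\otimes\cdots\otimes\II_{z_j}$ is positive after
twisting by $bh$. The cone of $\EE'\to\EE$ has finite support, and its
cohomology sheaf in degree $0$ surjects onto $\TT$.
\end{proof}

In particular, for a surface $S\subset A$ and a point $z\in S$ we have
\begin{equation}\label{surface}
\rho_S(b)\ge\mathrm{length}\,(\OO_S/\mathfrak m_z^{2b})>b^2,
\qquad h^2\cdot S\ge4\,\mathrm{mult}_zS,
\end{equation}
the second inequality being obtained from the first as $b\to\infty$.

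Let $E\subset A$ be an elliptic subgroup. We attach to it the numbers
\[
e=L\cdot E,\qquad\delta=h\cdot E=e/m,\qquad c=g\delta .
\]
Let $E'$ be the complementary abelian subvariety. By Poincar\'e reducibility
$h=h'+h''$, where $h'$ and $h''$ are pulled back from ample $\Q$-classes on
$A/E'$ and $A/E$ respectively. The forms $|y|_1^2=y^*h'$ and $|y|_2^2=y^*h''$
also satisfy (\ref{cs}).

\begin{lemma}\label{elliptic}
The twisted sheaves $\II_E\la ch''\ra$ and $\II_0\la h'/\delta+ch''\ra$ are
semipositive. If $c\le m/2$, then so is $M_L\la\frac m{e-1}h'+2ch''\ra$.
\end{lemma}

\begin{proof}
Let $\bar h$ be the class on $A/E$ giving $h''$. Let $C\subset A/E$ be a curve
through $0$, with preimage $S$. By (\ref{surface}),
$2\delta(\bar h\cdot C)=h^2\cdot S\ge4\,\mathrm{mult}_0C$. So $c\bar h$ has
Seshadri constant at least $2g$. We now compare ordinary and Frobenius powers,
as in \cite{MS}. Choose line bundles $N_q\ge qc\bar h$ on $A/E$ with
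$N_q/q\to c\bar h$. By Fujita vanishing on the blow-up of the origin,
$\mathfrak m_0^{gq}\otimes N_q$ is positive for $q\gg0$. The ideal
$\mathfrak m_0^{(q)}$ contains $\mathfrak m_0^{gq}$ with finite colength, so
$\mathfrak m_0^{(q)}\otimes N_q$ is positive too. By Lemma \ref{calculus} (5),
$\mathfrak m_0\la c\bar h\ra$ is semipositive, and so is its pullback
$\II_E\la ch''\ra$.

The second assertion follows, because the twist of
$\II_0/\II_E=\OO_E(-0)$ has degree $0$ on $E$.

Finally, $M_L=Rp_{1*}(\II_\Delta\otimes p_2^*L)$ on $A\times A$. By (\ref{cs}),
\[
\tfrac1\delta|y_0-y|_1^2+c|y_0-y|_2^2\le
\tfrac m{e-1}|y_0|_1^2+2c|y_0|_2^2+m|y|^2 .
\]
The difference of the two sides is ample on the fibres of $p_1=y_0$. So it
becomes ample after adding the pullback of any ample class by $p_1$, and Lemma
\ref{calculus} (3) applies.
\end{proof}

In the next proof we bound a Hilbert function from below by means of an
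enclosing complete intersection. This idea is taken from
Chardin--Philippon (\cite{CP}).

\begin{proposition}\label{separation}
Let $Z\subset A$ have length $s=u^2$, with $u$ an integer. Let $b>2gu$ be an
integer with $\rho_Z(b)<s$. Then there is an integral curve $C\subset A$ with
\[
(b-2gu)(h\cdot C)\le s .
\]
If moreover $C$ is elliptic, $\delta=h\cdot C$ and $b-gu>2g\delta$, then
$\nu=s-\mathrm{length}(Z\cap C)$ satisfies
\[
\min\{\nu,\,b-gu\}\le s-(b-2gu)\delta .
\]
\end{proposition}

\begin{proof}
Consider a finite complete intersection in $X$ of sections of powers of $H$,
whose exponents have sum less than $i$. By the Koszul resolution, it imposes
independent conditions on $R_i$, and so do its subschemes.

Let $B_i$ be the base locus of $H^0(\II_{\widetilde Z}\otimes H^i)$. It is
$\Gamma$-invariant and decreases with $i$. If $B_u$ contained $\widetilde S$
for a surface $S$, we would have $\rho_S(u)\le\rho_Z(u)\le u^2$, against
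(\ref{surface}). So $g-1$ general sections of $\II_{\widetilde Z}\otimes H^u$
cut out a one-dimensional scheme $\mathcal C$. Put $b'=b-gu$. If $B_{b'}$ were
finite, a general section of $\II_{\widetilde Z}\otimes H^{b'}$ would cut on
$\mathcal C$ a finite complete intersection containing $\widetilde Z$. This
would give $\rho_Z(b)=s$. Hence there is an integral curve $C$ with
$\widetilde C\subset B_{b'}\subset\mathcal C$.

A general $f\in R_1$ cuts on $\widetilde C$ a scheme of length $r(h\cdot C)$.
It lies in $\mathcal C\cap\{f=0\}$, so it imposes independent conditions on
$R_i$ for $i>gu$. For such $i$ we get $\rho_C(i)-\rho_C(i-1)\ge h\cdot C$.
Therefore
\[
(b-2gu)(h\cdot C)\le\rho_C(b')\le\rho_Z(b')\le s .
\]

Suppose that $C$ is elliptic. The sheaf $\II_C/(\II_C\cap\II_Z)$ has length
$\nu$. The image of $H^0(\II_{\widetilde C}\otimes H^{b'})$ in its pullback
has dimension $r(\rho_Z(b')-\rho_C(b'))$. By Lemmas \ref{elliptic} and
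\ref{jets}, applied to a quotient of length $\min\{\nu,b'\}$, this dimension
is at least $r\min\{\nu,b'\}$.
\end{proof}

\section{Syzygies and interpolation}

Put $\MM=\mu^*M_L$. Contraction with the evaluation map gives the Koszul
differential $\partial$ and the exact sequences
\begin{equation}\label{koszul}
0\to\Lambda^i\MM\to\Lambda^iV\otimes\OO_X\xrightarrow{\ \partial\ }
\Lambda^{i-1}\MM\otimes H^m\to0 .
\end{equation}
Negative exterior powers are zero. On $X\times X^j$ let
$\JJ_j=\II_{01}\cdots\II_{0j}$. In the coordinates $x_0,x_i-x_0$ this is an
exterior tensor product. So it equals both the derived tensor product and the
intersection of the $\II_{0i}$. In particular it is the ideal of the reduced
scheme $\Sigma_j=\bigcup_i\{y_0=y_i\}$.

Fix integers $s\ge2$ and $\lambda\ge1$, and let
$\mathfrak d=\prod_{1\le i<k\le s}\II_{ik}\subset\OO_{X^s}$.

\begin{definition}
A vector bundle $F$ on $X$ has the property $(I_{s,\lambda})$ if, for every
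product $\theta$ of $\lambda$ sections of $\mathfrak d\otimes\bH^{s-1}$, the map
\[
\theta:H^1(\JJ_s\otimes F\otimes\bH^{m-(s-1)\lambda})\to
H^1(\JJ_s\otimes F\otimes\bH^m)
\]
is zero.
\end{definition}

The next result is the place where exterior powers behave better than tensor
powers. It shows that Koszul classes have representatives which vanish to high
order when two of $s$ given variables come together.

\begin{proposition}\label{transfer}
Let $n\ge1$, and let $N$ be a line bundle on $X$ with $N\ge s(\lambda+1)H$.
Assume that $m\ge2s(\lambda+1)$, that $\Lambda^i\MM\otimes N$ is positive for
all $i<n$, and that $\Lambda^{n-s}\MM\otimes N$ has the property
$(I_{s,\lambda})$. Then $H^1(\Lambda^n\MM\otimes N)=0$.
\end{proposition}

\begin{proof}
For $0\le j\le s$ put $F_j=\Lambda^{n-j}\MM\otimes N$ and
$a_j=m-(j-1)\lambda>s(\lambda+1)$. By (\ref{diag}),
\begin{equation}\label{trivialpart}
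\JJ_j^{\otimes i}\otimes N\otimes\bH^a\quad
\text{is positive for $i\le\lambda+1$ and $a\ge a_j$.}
\end{equation}
By (\ref{koszul}), the group
$\mathcal H_j(a)=H^1(\JJ_j\otimes F_j\otimes\bH^a)$ is therefore the quotient
of the space of \emph{cycles}
$H^0(\JJ_j\otimes F_{j+1}\otimes H_0^m\otimes\bH^a)$ by the space of
\emph{boundaries}
$\partial H^0(\JJ_j\otimes\Lambda^{n-j}V\otimes N\otimes\bH^a)$. We have to
show that $\mathcal H_0=0$.

Let $\mathrm{tr}:R_m\to V$ be the trace of $\mu$. Let
$w=\sum v(x_{j+1})\,\omega$ be a $\Lambda^iV$-valued section on
$X\times X^{j+1}$, with $v\in R_m$ and $\omega$ independent of $x_{j+1}$. Put
$\tau w=\sum\mathrm{tr}(v)\wedge\omega$. The Leibniz rule gives
\begin{equation}\label{leibniz}
\partial\tau w=\sum_{\gamma\in\Gamma}w|_{x_{j+1}=x_0+\gamma}-\tau\partial w .
\end{equation}
The sum is zero if $w$ vanishes on $\Sigma_{j+1}$. So $\tau$ takes cycles to
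cycles and boundaries to boundaries.

\smallskip\noindent\emph{Claim. For $j<s$, the group $\mathcal H_j(a_j)$ is
spanned by classes $\tau(f'\zeta)$. Here $\zeta\in\mathcal H_{j+1}(a_{j+1})$,
and $f'$ is a product of $\lambda$ sections of
$\bigl(\prod_{i=1}^j\II_{i,j+1}\bigr)\otimes H_1\otimes\cdots\otimes
H_j\otimes H_{j+1}^j$.}
\smallskip

We first show that $\mathcal H_j(a_j)$ is spanned by cycles
$f_0f_1\cdots f_\lambda z$ with
\[
f_i\in H^0(\JJ_j\otimes H_0^j\otimes\bH),\qquad
z\in H^0(F_{j+1}\otimes H_0^{m-j(\lambda+1)}\otimes\bH^{a_j-\lambda-1}).
\]
This is trivial for $j=0$, so let $j\ge1$. The cone of
$\JJ_j^{\otimes(\lambda+1)}\to\JJ_j$ is an iterated extension of complexes
$\mathcal Q\otimes\OO/\II_{0k}$, where $\mathcal Q$ is a tensor product of at
most $\lambda+1$ copies of each $\II_{0i}$. On each component of
$\{y_0=y_k\}$, the twist $\mathcal Q\la s(\lambda+1)\bH\ra$ is semipositive by
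(\ref{diag}), and $F_j$ is semipositive by assumption. So the cone becomes
positive after tensoring with $F_j\otimes\bH^{a_j}$. Hence every class lifts
to $H^1(\JJ_j^{\otimes(\lambda+1)}\otimes F_j\otimes\bH^{a_j})$. By
(\ref{trivialpart}) it then comes from
\[
H^0(\JJ_j^{\otimes(\lambda+1)}\otimes F_{j+1}\otimes H_0^m\otimes\bH^{a_j}).
\]
By repeated use of Lemma \ref{mult}, this space is spanned by the required
products.

Fix such a product, and regard $z$ as $\Lambda^{n-j-1}V$-valued. By
(\ref{diag}) there is a section $w$ of
\[
\Lambda^{n-j-1}V\otimes N\otimes H_0^{-j}\otimes
(H_1\otimes\cdots\otimes H_j)^{a_j-\lambda-1}\otimes H_{j+1}^{m-j\lambda}
\]
which equals $z$ on $\{x_{j+1}=x_0\}$ and vanishes on $\{x_{j+1}=x_0+\gamma\}$
for $\gamma\ne0$. Since $\partial z=0$, the section $\partial w$ vanishes on
all of $\{y_{j+1}=y_0\}$. So $\zeta=f_0\,\partial w$ is a cycle for
$\mathcal H_{j+1}(a_{j+1})$. Let $f'$ be $f_1\cdots f_\lambda$ with $x_{j+1}$
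substituted for $x_0$. By (\ref{leibniz}),
\[
\partial\tau(f_0f'w)=f_0f_1\cdots f_\lambda z-\tau(f'\zeta).
\]
The left side is a boundary, because of the factor $f_0$. This proves the
Claim.

Apply the Claim for $j=0,\dots,s-1$. Since $\tau$ commutes with multiplication
by sections in the earlier variables, $\mathcal H_0$ is spanned by classes
$\tau^s(\theta\zeta)$. Here $\zeta\in\mathcal H_s(a_s)$, and $\theta$ is a
product of $\lambda$ sections of $\mathfrak d\otimes\bH^{s-1}$. These classes
vanish by $(I_{s,\lambda})$.
\end{proof}

\section{Interpolation by means of Frobenius}

The aim of this section is the following

\begin{proposition}\label{interpolation}
Let $s\ge4$ and $1\le b\le s/2$ be integers, and assume $m\ge20g^2s^6$. Let
$F$ be a vector bundle on $X$ with $F\otimes H^{-b-1}$ positive. Suppose that,
for every $Z\subset A$ of length $s$ with $\rho_Z(b)<s$, a translate of some
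elliptic subgroup $E$ meets $Z$ in length $s-\nu$, where, in the notation of
\S3,
\begin{equation}\label{admissible}
\delta\ge1,\qquad 2c+\nu\le b,\qquad
F\la-\tfrac{s+1}\delta h'+\tfrac{sm}{10}h''\ra\ \text{is semipositive.}
\end{equation}
Then $F$ has the property $(I_{s,\lambda})$ for $\lambda=4g^2s^5+1$.
\end{proposition}

We will solve the interpolation problem at the generic point of every
subvariety of a Hilbert scheme, with a denominator of bounded degree. After
pulling back by Frobenius these degrees simply add up, as the next lemma
shows.

\begin{lemma}\label{devissage}
Let $Y$ be a projective variety over $\K$, with line bundles $Q$ and $\cA$,
the latter ample. Let $\KK$ be a bounded complex of vector bundles on $Y$, and
let $a'>0$. Suppose that for every integral closed $W\subset Y$ there are a
line bundle $\cB\le a'\cA$, a power $q_0$ of the characteristic and a section
$0\ne v\in H^0(W,\cB^{q_0})$ with the following property: for $q\gg0$, all
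$N\ge qQ$ and all $i>0$, multiplication by $v^{q/q_0}$ is zero on
$H^i(W,\KK^{(q)}\otimes N)$. Then, for $q\gg0$,
\[
H^i(Y,\KK^{(q)}\otimes N)=0\quad\text{for all $i>0$ and }
N\ge q\bigl(Q+(\dim Y+1)(a'+1)\cA\bigr).
\]
\end{lemma}

\begin{proof}
Put $Q_n=Q+(n+1)(a'+1)\cA$. We prove the following by induction on $n\ge-1$:
if $\mathcal G$ is a coherent sheaf with support of dimension at most $n$,
then $H^{>0}(\KK^{(q)}\otimes\mathcal G\otimes N)=0$ for $q\gg0$ and all
$N\ge qQ_n$.

The sheaf $\mathcal G$ has a finite filtration whose quotients are sheaves
$\OO_W$, with $W$ integral, twisted by fixed line bundles. So it is enough to
treat $\mathcal G=\OO_W$ and $N\ge q(Q_n-\cA)$. Then
$N\otimes\cB^{-k}\ge qQ_{n-1}$ for $0\le k\le q$. Let $D$ be the zero scheme
of $v$. The cokernel of $v^{q/q_0}:\cB^{-q}|_W\to\OO_W$ is filtered by the
sheaves $\OO_D\otimes\cB^{-kq_0}$ with $0\le k<q/q_0$. By induction, applied
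to the fixed sheaf $\OO_D$, the map
\[
v^{q/q_0}:H^i(W,\KK^{(q)}\otimes N\otimes\cB^{-q})\to
H^i(W,\KK^{(q)}\otimes N)
\]
is surjective for $i>0$ and $q\gg0$. By assumption it is zero.
\end{proof}

For a variety $W$, let $W_q\to W$ be the absolute Frobenius of exponent $q$,
with the source given the $\K$-structure which makes it a $\K$-morphism. Thus
pulling back to $W_q$ is the operation $\EE\mapsto\EE^{(q)}$.

\begin{proof}[Proof of Proposition \ref{interpolation}]
Put $m'=\lfloor m/2\rfloor$ and $a=2gs^2$.

\smallskip\noindent\emph{Step 1. The parameter space.}
Consider the rational map
$X^s\dashrightarrow\prod_{j=1}^s\mathrm{Hilb}^j(A)$ given by the sets
$\{y_1,\dots,y_j\}$, and let $Y$ be the closure of its graph. The universal
families $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_s\subset A\times Y$
are flat over $Y$, so $Z_j$ is the reduced union of the graphs of
$y_1,\dots,y_j$. The sheaf $\II_{Z_{j-1}}/\II_{Z_j}$ is locally free of rank
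one over $Y$, and it is the image of $\II_{Z_{j-1}}$ on the graph of $y_j$. It
is therefore an invertible ideal $\OO_Y(-D_j)$, which contains
$\prod_{0<i<j}\II_{ij}\cdot\OO_Y$. Put $\Delta_j=D_1+\dots+D_j$. Then
$\mathfrak d\cdot\OO_Y\subset\OO_Y(-\Delta_s)$, and on $X\times Y$ we have
\begin{equation}\label{graded}
\II_{\widetilde Z_{j-1}}/\II_{\widetilde Z_j}
=\bigoplus_{\gamma\in\Gamma}\OO_{\{x_0=x_j+\gamma\}}(-D_j).
\end{equation}

Let $\pi:X\times Y\to Y$ be the projection. By Lemma \ref{jets}, $R_s$
separates the preimage of every subscheme of $A$ of length at most $2s$. So
$R_s$ generates $\pi_*(H_0^s\otimes\OO_{\widetilde Z_j})$, and the resulting
map to a Grassmannian distinguishes different fibres of $Z_j$. By
(\ref{graded}), its Pl\"ucker class is $r(sH_1+\dots+sH_j-\Delta_j)$. Hence
each $s\bH-\Delta_j$ is nef, and
\[
\cA=2s\bH+\sum_{j=1}^s(s\bH-\Delta_j)
\]
is ample. Since $D_1=0$ and $D_j=\Delta_j-\Delta_{j-1}$, we also have
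\begin{equation}\label{nef}
\cA\pm D_j\ge s\bH .
\end{equation}
We will apply Lemma \ref{devissage} with $Q=m'\bH+2\cA$, with $a'=s(a+1)$, and
with the complex
\[
\KK=\bigl[H^0(F)\otimes\OO_Y\to\pi_*(F\otimes\OO_{\widetilde Z_s})\bigr]
\]
placed in degrees $0$ and $1$. In Steps 2--4 we fix an integral closed
subvariety $W\subset Y$.

\smallskip\noindent\emph{Step 2. An auxiliary ideal.}
We construct a translate $B\subset X^s$ of an abelian subvariety, containing
the image of $W$, an ideal $\PP$ on $X\times B$ and an integer $b_*\le s$,
such that:
\begin{itemize}
\item[(i)] $\rho_Z(b_*)=s$ for the general fibre $Z$ of $Z_s$ over $W$;
\item[(ii)] $\PP$ is contained in every $\II_{0j}$, and its pullback to
$X\times W$ vanishes on $\widetilde Z_s$;
\item[(iii)] $\PP\otimes F\otimes\bH^{m'}$ and all
$(\II_{0j}/\PP)\otimes F\otimes H_0^{-b_*}\otimes\bH^{m'}$ are positive.
\end{itemize}
If $\rho_Z(b)=s$ for some fibre over $W$, take $B=X^s$, $\PP=0$ and $b_*=b$.
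Then (iii) follows from (\ref{diag}).

Otherwise take $b_*=s$, so that (i) holds. At each point of $W$ there are a
subgroup $E$ and a set $S\subset\{1,\dots,s\}$ of size $s-\nu$, satisfying
(\ref{admissible}), such that the $y_i$ with $i\in S$ lie on one translate of
$E$ and the divisor $\sum_{i\in S}y_i$ on it is contained in the fibre of
$Z_s$. This is a closed condition. The degree of $E$ is bounded, so there are
finitely many pairs $(E,S)$, and one pair works on all of $W$. Let $B$ be the
component of $\{y_i-y_k\in E\text{ for }i,k\in S\}$ containing the image of
$W$.

Fix $i_0\in S$ and let $\Pi=\{y_0-y_{i_0}\in E\}\subset X\times B$. On $\Pi$
the locus $\{y_0=y_i\}$, for $i\in S$, is a divisor of class
$\frac1\delta|y_0-y_i|_1^2$. Let $G$ be the sum of these divisors, and let
$\II_G$ be its ideal in $X\times B$. Put
\[
\mathcal R=\prod_{i\notin S}\II_{0i},\qquad\PP=\II_G\cdot\mathcal R .
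\]
In the coordinates $x_0,x_i-x_0$ these are exterior tensor products, so they
agree with the derived tensor products. Over a point of $W$, the sheaf
$\II_G/\II_{\widetilde Z_s}$ is the pullback of a sheaf on $A$ with
composition factors $\K(y_i)$, $i\notin S$. So it is annihilated by
$\mathcal R$. Since $Z_s$ is flat and $W$ is reduced, (ii) follows.

The ideal $\PP$ is an extension of $\OO_\Pi(-G)\otimes\mathcal R$ by
$\II_\Pi\otimes\mathcal R$. By Lemma \ref{elliptic}, (\ref{cs}) and
(\ref{diag}), the twist of $\II_\Pi\otimes\mathcal R$ by
$(2c+\nu)H_0+(2c+1)\bH$ is semipositive. As $2c+\nu\le b$, the sheaf
$\II_\Pi\otimes\mathcal R\otimes F\otimes\bH^{m'}$ is positive. By Lemma
\ref{elliptic} and (\ref{admissible}), on each component of $\Pi$ the sheaf
$\OO_\Pi(-G)\otimes\mathcal R\otimes F$ is semipositive after twisting by
\[
\Omega=\frac1\delta\sum_{i=1}^s|y_0-y_i|_1^2+c\sum_{i\notin S}|y_0-y_i|_2^2
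-\frac{s+1}\delta|y_0|_1^2+\frac{sm}{10}|y_0|_2^2 .
\]
On $\Pi$ we have $|y_0|_2^2=|y_i|_2^2$ for $i\in S$. Since $\nu\le s/2$, this
gives $|y_0|_2^2\le\frac2s\bH$. Apply (\ref{cs}) with $\alpha=1/2s$ to the
first sum, and with $\alpha=1$ to the second. We get
\[
\Omega\le-\frac1{2\delta}|y_0|_1^2+\Bigl(2s+1+4c+\frac m5\Bigr)\bH .
\]
Since $4c\le s$, the class $m'\bH-\Omega$ is ample on $\Pi$. This proves the
first part of (iii).

To pass from $\II_{0j}$ to $\PP$, impose the summands of $G$ one at a time,
starting with $\{y_0=y_j\}$ if $j\in S$. Then multiply by the remaining
factors of $\mathcal R$ one at a time. Each successive quotient is the
restriction to some $\{y_0=y_k\}$ of a tensor product of distinct ideals
$\II_{0i}$, $i\notin S$, and at most one other factor. That factor is $\II_G$,
or the line bundle $\OO_\Pi(-G')$ for a partial sum $G'$ of $G$. So each
quotient is semipositive after twisting by
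$c|y_k-y_{i_0}|^2+\sum_i|y_k-y_i|^2\le4s\bH$. On $\{y_0=y_k\}$ the bundle
$F\otimes H_0^{-s}\otimes\bH^s$ is semipositive. As $m'>5s$, the second part
of (iii) follows.

\smallskip\noindent\emph{Step 3. Denominators of bounded degree.}
We count dimensions, as in Siegel's lemma. Let $n=\dim W\le gs$, and let
$\kappa_j$ be the dimension of the space of sections of
$H_0^{b_*}\otimes\cA^a$ on $X\times W_q$ which vanish on $\widetilde Z_j$. Put
$\omega=q^n(\cA^n\cdot W)/n!$. By (i), the kernel of
$R_{b_*}\otimes\OO\to\pi_*(H_0^{b_*}\otimes\OO_{\widetilde Z_j})$ on $W_q$ has
rank $\dim R_{b_*}-jr$. So it embeds in a trivial bundle of that rank, and
\[
\kappa_j\le(\dim R_{b_*}-jr)\,a^n\omega+o(q^n).
\]
By (\ref{graded}) and (\ref{nef}), the bundle
$\pi_*(H_0^{b_*}\otimes\OO_{\widetilde Z_{j-1}})\otimes\cA^a$ is filtered by
$(j-1)r$ nef line bundles $\le(a+1)\cA$. Hence
\[
\kappa_{j-1}\ge\bigl(a^n\dim R_{b_*}-(j-1)r(a+1)^n\bigr)\omega+o(q^n).
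\]
Now $(1+1/a)^n\le\exp(1/2s)<s/(s-1)$. So there is $q_0$ such that
$\kappa_{j-1}>\kappa_j$ for $q=q_0$ and all $1\le j\le s$.

On $X\times W_{q_0}$ we thus have a section which vanishes on
$\widetilde Z_{j-1}$ and has a non-zero component in (\ref{graded}). This
component is a section $v_j$, on $W_{q_0}$, of
\[
\cB_j=\cA^a\otimes H_j^{b_*}(-D_j),\qquad\text{where }0\le\cB_j\le(a+1)\cA .
\]
Translate the section by $\Gamma$ in the variable $x_0$. For every
$\gamma\in\Gamma$ we obtain a section $\sigma_{j,\gamma}$ of
$H_0^{b_*}\otimes\cA^a$ which vanishes on $\widetilde Z_{j-1}$ and whose
$\gamma$-component is the same $v_j$.

\smallskip\noindent\emph{Step 4. The hypothesis of Lemma \ref{devissage}.}
Let $T=W_q$ with $q\gg q_0$. In this step everything is pulled back to $T$. We
use the following fact.
\begin{itemize}
\item[$(*)$] If $\EE$ is a complex on $X\times B$ with $\EE\otimes\bH^{m'}$
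positive, and $N\ge m'\bH+\cA$ is a line bundle on $T$, then
$H^{>0}(X\times T,\EE_T\otimes N)=0$.
\end{itemize}
Indeed, the direct image $\EE'$ of $\EE\otimes\bH^{m'}$ on $B$ is positive.
Let $f:W\to B$ be the given map, and identify the schemes $T$ and $W$. By base
change and the projection formula, the cohomology in question is that of
$\EE'^{(q)}\otimes Rf_*N'$, for a line bundle $N'\ge q\cA$ on $W$. By Fujita
vanishing $Rf_*N'$ is positive. So $(*)$ follows from Lemma \ref{calculus}.

Let $N\ge Q$ be a line bundle on $T$. By $(*)$, (\ref{graded}) and
(\ref{nef}), the two terms of $\KK\otimes N$ have no higher cohomology. So
$H^i(\KK\otimes N)=0$ for $i\ge2$, and $H^1(\KK\otimes N)$ is the cokernel of
the restriction of sections of $F\otimes N$ from $X\times T$ to
$\widetilde Z_s$.

We claim that if a section $\psi$ of $F\otimes N$ on $\widetilde Z_j$ vanishes
on $\widetilde Z_{j-1}$, then $v_j\psi$ extends to $X\times T$. We may assume
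that $\psi$ has only one non-zero component in (\ref{graded}), say the
$\gamma$-component. Put $N'=N\otimes H_j^{b_*}(-D_j)$, and view $\psi$ as a
section of $F\otimes H_0^{-b_*}\otimes N'$ on $\{y_0=y_j\}$, which is zero
away from $\{x_0=x_j+\gamma\}$. By (iii) and $(*)$, it lifts to
\[
\tilde\psi\in H^0\bigl((\OO/\PP)_T\otimes F\otimes H_0^{-b_*}\otimes N'\bigr).
\]
For the same reason, $\sigma_{j,\gamma}\tilde\psi$ lifts to a section of
$F\otimes N\otimes\cB_j$ on $X\times T$. By (ii), the restriction map to
$\widetilde Z_j$ factors through $(\OO/\PP)_T$. Since $\sigma_{j,\gamma}$
vanishes on $\widetilde Z_{j-1}$, the restriction of
$\sigma_{j,\gamma}\tilde\psi$ to $\widetilde Z_j$ depends only on the
restriction of $\tilde\psi$ to $\{y_0=y_j\}$. It is therefore $v_j\psi$, which
proves the claim.

Since the $\cB_j$ are nef, we can apply the claim successively for
$j=1,\dots,s$. It follows that $v=v_1\cdots v_s$ annihilates
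$H^1(\KK\otimes N)$. This is the hypothesis of Lemma \ref{devissage}, with
$\cB=\bigotimes_j\cB_j\le a'\cA$.

\smallskip\noindent\emph{Step 5. Conclusion.}
Put $t_0=4g^2s^4$. Then $t_0\ge2+(gs+1)(a'+1)$ and $\lambda=st_0+1$. Consider
on $Y$ the line bundle
\[
N=\bH^{m-s+1}\Bigl(-t_0\sum_j\Delta_j\Bigr)
=\cA^{t_0}\otimes\bH^{m-s+1-t_0(s^2+2s)} .
\]
The last exponent is at least $m'$. So Lemma \ref{devissage} gives
$H^1(Y,(\KK\otimes N)^{(q)})=0$ for some $q$.

Since $F$ is positive, the property $(I_{s,\lambda})$ says that $\theta\zeta$
extends to $X\times X^s$ for every section $\zeta$ of
$F\otimes\bH^{m-(s-1)\lambda}$ on $\Sigma_s$. Write $\theta=\theta_0\theta'$,
where $\theta_0$ is one of the $\lambda$ factors. On $Y$ the section $\theta'$
vanishes along $st_0\Delta_s$, hence along $t_0\sum_j\Delta_j$. So
$\theta'\zeta$ defines a section of $F\otimes N$ on $\widetilde Z_s$, and its
pullback extends to $X\times Y_q$. As $Y\to X^s$ is proper and birational, the
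extension descends to a section $\Xi$ of $F\otimes\bH^{m-s+1}$ on
$X\times(X^s)_q$. It agrees with the pullback of $\theta'\zeta$ on every
component $\{x_0=x_j+\gamma\}$.

The map $\phi:(X^s)_q\to X^s$ is an isogeny. So $\phi_*\OO/\OO$ is a
homogeneous bundle, that is, an iterated extension of elements of
$\mathrm{Pic}^0$ (\cite{M} \S3). Thus
$\mathrm{Ext}^1(\phi_*\OO/\OO,\bH^{s-1})=0$, and there is an $\OO$-linear map
$\phi_*\OO\to\bH^{s-1}$ sending $1$ to $\theta_0$. It takes $\Xi$ to a section
on $X\times X^s$ which agrees with $\theta\zeta$ on every component of the
reduced scheme $\Sigma_s$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We start with the obstruction given by curves. As in \cite{KL} \S4, it comes
from the restriction of linear syzygies.

\begin{lemma}\label{obstruction}
If $A$ contains a curve of degree at most $p+2$, then $L$ does not satisfy
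$(N_p)$.
\end{lemma}

\begin{proof}
Suppose that $(N_p)$ holds, and embed $A$ by $|L|$. There are no rational
curves in $A$, so an integral curve spanning $\P^n$ has degree at least
$n+1\ge3$. Its general hyperplane section contains $n+1$ linearly dependent
points. Hence $p\ge1$, and a smallest linearly dependent set of points of $A$
has size $k\le p+2$. Its span $\Lambda$ has dimension $k-2$. By minimality and
the observation just made, $A\cap\Lambda$ contains no curve. But if $(N_p)$
holds with $p\ge1$, every finite section by a linear space of dimension
$\le p$ has length at most that dimension plus one (\cite{EGHP} Theorem 1.1).
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Put $k=p+2$. In the case of Theorem \ref{main2}, by Lemma \ref{obstruction} we
may assume that all elliptic curves in $A$ have degree greater than $k$. In
both cases we have to prove $(N_p)$. By (\ref{caucci}) we may assume
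$\eps_1(\l)\ge1/k$.

\smallskip\noindent\emph{The parameters.}
Either hypothesis gives $\eps_1(\l)\le1/100$. So there is an integer
$m\ge25$, invertible in $\K$, with $\frac14\le m\,\eps_1(\l)<\frac13$. Put
\[
t=\frac km,\quad u=\lfloor k^{1/13}\rfloor,\quad s=u^2,\quad
\xi=\frac{20g^2t}u,\quad
b=\Bigl\lfloor\frac{(1-\xi)s}t\Bigr\rfloor-1 .
\]
We have $3<t\le4k\,\eps_1(\l)$ and $u\ge\frac12k^{1/13}$. In the case of
Theorem \ref{main1}, we get $\xi\le160g^2k^{12/13}\eps_1(\l)$, and therefore
\begin{equation}\label{case1}
k/d(\l)<1-2\xi .
\end{equation}
In the case of Theorem \ref{main2}, put $\eta=100gk^{25/26}\eps_1(\l)\le1$.
Then $\xi t\le0.064\,\eta^2$, and therefore
\begin{equation}\label{case2}
k/d'(\l)<1-2\xi,\qquad\xi t\le1/15 .
\end{equation}
In both cases $\xi<\frac12$, so $s\ge4$. Since $k\ge u^{13}$ and
$\xi s/t=20g^2u$, we have
\begin{equation}\label{sizes}
\xi m\ge20g^2s^6,\qquad b-2gu\ge(1-2\xi)\frac st>0,\qquad b\le\frac s3 .
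\end{equation}

\smallskip\noindent\emph{Reduction to positive characteristic.}
We will prove that $\Lambda^nM_L\otimes L$ is positive for $n\le p+1$. This
gives $H^1(\Lambda^nM_L\otimes L^j)=0$ for $n\le p+1$ and $j\ge1$, which
implies $(N_p)$ in any characteristic (see \cite{Ca} \S4).

Apart from the numerical relations above, we only use two facts. One is the
positivity of $\II_0\la\l/3m\ra$. The other is that there are no integral
curves of degree at most $k/(1-2\xi)$ or, in the second case, that they are
all elliptic of degree greater than $k$. If $\K$ has characteristic zero,
spread $(A,L)$ out over a finitely generated $\Z$-algebra. The first fact
persists on a general closed fibre by semicontinuity. So does the second,
because the geometrically integral curves of bounded degree which violate it
form a constructible family of finite type. The conclusion passes back to the
generic fibre by semicontinuity. So we may work in the setting of
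\S\ref{setting}.

\smallskip\noindent\emph{Finite subschemes.}
Let $Z$ have length $s$, with $\rho_Z(b)<s$. Proposition \ref{separation} and
(\ref{sizes}) give an integral curve $C$ with $L\cdot C\le k/(1-2\xi)$. By
(\ref{case1}), no such $Z$ exists in the first case.

In the second case, by (\ref{case2}), $C$ is elliptic of degree $e\ge k+1$,
and $t\le\delta\le2t$. Hence
\[
2c=2g\delta\le\xi s,\qquad s-(b-2gu)\delta\le2\xi s,\qquad
3\xi s\le\frac s{5t}<b-gu .
\]
So Proposition \ref{separation} gives $\nu\le2\xi s$, and $2c+\nu\le b$. These
are the first two conditions of (\ref{admissible}).

\smallskip\noindent\emph{The induction.}
For $0\le n\le k-1$ put
\[
b_n=\Bigl\lceil m-\frac{(k-1-n)(b+1)}s\Bigr\rceil .
\]
This sequence is non-decreasing, with $b_{k-1}=m$ and $b_n-b_{n-s}=b+1$. Since
$(b+1)/s\le(1-\xi)m/k$, we also have
\begin{equation}\label{bn}
b_n\ge\xi m,\qquad b_n\ge\frac{(n+1)m}k .
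\end{equation}
We prove by induction on $n$ that $\Lambda^n\MM\otimes H^{b_n}$ is positive.
As $b_n\le m$, this will finish the proof.

The case $n=0$ is clear. Let $n\ge1$, and let $N$ be any line bundle of class
$b_nH$. By induction, $\Lambda^i\MM\otimes N$ is positive for $i<n$. So
(\ref{koszul}) shows that $H^i(\Lambda^n\MM\otimes N)=0$ for $i\ge2$. For
$H^1$ we apply Proposition \ref{transfer} with $\lambda=4g^2s^5+1$. Its
numerical hypotheses hold by (\ref{sizes}) and (\ref{bn}). It remains to show
that $F=\Lambda^{n-s}\MM\otimes N$ has the property $(I_{s,\lambda})$. If
$n<s$ then $F=0$, so let $n\ge s$.

We check the hypotheses of Proposition \ref{interpolation}. By induction,
$F\otimes H^{-b-1}$ is positive. In the first case nothing else is needed. In
the second case we must verify the last condition of (\ref{admissible}) for
the elliptic curves found above. Since $c\le m/2$, Lemmas \ref{elliptic} and
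\ref{calculus} (4) show that
\[
\Lambda^{n-s}M_L\Bigl\la\frac{(n-s)m}{e-1}h'+2c(n-s)h''\Bigr\ra
\]
is semipositive. By (\ref{bn}), (\ref{case2}) and the inequality $e-1\ge k$,
\[
b_n\ge\frac{(n-s)m}{e-1}+\frac{s+1}\delta,\qquad
2c(n-s)\le\xi s\,tm\le\frac{sm}{10}.
\]
Hence $F\la-\frac{s+1}\delta h'+\frac{sm}{10}h''\ra$ is semipositive, as
required.
\end{proof}

\end{document}
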